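\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Corr}{\mathrm{Corr}^{\mathrm{fqsm}}}
\newcommand{\FQSm}{\mathrm{FQSm}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Vect}{\mathrm{Vect}}
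\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\SHp}{\mathrm{SH}^{\mathrm{tr}}_{\mathrm{pbf}}}
\newcommand{\Shvp}{\mathrm{Shv}^{\mathrm{tr}}_{\mathrm{pbf}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mot}{\mathrm{mot}}

\title[Cohomology of the stack of vector bundles]{A short computation of the cohomology of the stack of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a Zariski sheaf of ring spectra on derived schemes over a qcqs base $S$, with finite quasi-smooth transfers and the projective bundle formula.
Annala and Iwasa showed that $E$ does not distinguish the stack $\Vect_n$ of vector bundles from the infinite grassmannian $\Gr_n$, and that $E^*(\Vect_{n,S})$ is the ring of power series in the Chern classes.
We give a short proof of both results.
One explicit $\PP^1$-homotopy shows that the \v{C}ech nerve of $\Gr_n\to\Vect_n$ has constant cohomology.
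The ring is then read off from the fundamental theorem on symmetric polynomials.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In topology, the infinite grassmannian classifies vector bundles because any two systems of generating sections of a bundle are homotopic.
One moves the first system to the odd coordinates and the second to the even coordinates, and joins them by a line segment \cite[proof of Theorem 5.7]{MS}.
In algebraic geometry such a segment is an $\mathbb{A}^1$-homotopy, which theories like topological Hochschild homology do not respect.
The purpose of this paper is to show that the argument nevertheless works for these theories, if one twists the bundle by $\cO(2)$ and runs the homotopy along a conic.
This yields a short proof of the main results of Annala and Iwasa \cite{AI1}.

We first state those results; the definitions are recalled in Section \ref{transfers}.
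Let $\Sch_S$ be the $\infty$-category of finitely presented derived schemes over $S$.
We write $\Shvp(\Sch_S)$ for the $\infty$-category of Zariski sheaves of spaces with finite quasi-smooth transfers that satisfy the projective bundle formula, and $\SHp(\Sch_S)$ for its stabilization.
The forgetful functor from $\Shvp(\Sch_S)$ to Zariski sheaves has a left adjoint $L_\mot\gamma^*$.

\begin{thm}[Theorem \ref{thm:ring}]\label{thm0:ring}
For a qcqs derived scheme $S$, a homotopy commutative algebra $E$ in $\SHp(\Sch_S)$, and $n\ge0$, the Chern classes of the universal bundle give a canonical isomorphism of rings
\[
	E^*(\Vect_{n,S})\simeq E^*(S)[[c_1,\dotsc,c_n]].
\]
\end{thm}

\begin{thm}[Corollary \ref{cor:mot}]\label{thm0:gr}
For a qcqs derived scheme $S$ and $n\ge0$, the universal quotient bundle induces an equivalence
\[
	L_\mot\gamma^*\Gr_{n,S}\xrightarrow{\ \sim\ }L_\mot\gamma^*\Vect_{n,S}.
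\]
\end{thm}

Here is the proof of Theorem \ref{thm0:gr} in brief.
A point of $\Gr_n$ is a bundle $\cE$ with a polynomial $u(z)$ whose coefficients are generating sections of $\cE$.
A point of the $k$-th term of the \v{C}ech nerve of $\Gr_n\to\Vect_n$ is a bundle with $k+1$ such polynomials $u_0,\dotsc,u_k$.
As $[s:t]$ varies in $\PP^1$, the polynomials
\begin{equation}\label{eq:intro}
	s^2\,u_i(z)+st\,z\,u_i(z^2)+t^2\,u_0(z^2),\qquad 0\le i\le k,
\end{equation}
with coefficients in $\cE(2)$, deform this term into its diagonal.
So the nerve has constant cohomology, and Zariski descent finishes the proof.

The $\mathbb{A}^1$-invariant versions of the two theorems are \cite[Proposition 6.2]{NSO} and \cite[\S4, Proposition 3.7]{MV}.
The proof of Theorem \ref{thm0:gr} in \cite{AI1} constructs a left inverse from the cohomology of finite grassmannians, and a right inverse one Postnikov stage at a time.
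As noted there, assembling the stages leaves a gap, which is repaired in \cite{AI2}.
The closest earlier work, and the simplest proof known to us, is that of Annala, Hoyois and Iwasa \cite[Theorem 5.3]{AHI}, who treat all motivic spectra.
Starting from a twisted form of $\PP^1$-homotopy invariance, they prove two intermediate results: weighted $\mathbb{A}^1$-invariance for quotient stacks, and infinite excision for Stiefel schemes \cite[Proposition 5.1]{AHI}.
The proof of the latter uses stability, projective compactifications, and a compatibility between several homotopies.
Formula \eqref{eq:intro} replaces both intermediate results.
It needs only untwisted $\PP^1$-homotopies, it applies directly to sheaves of spaces, and there is no compatibility to check.

This formula and its use on the \v{C}ech nerve are what is new here.
The device of twisting by $\cO(1)$ to extend a homotopy over $\PP^1$ appears in \cite{AI1,AHI}, and the elementary facts in Sections \ref{transfers} and \ref{euler} are from \cite{AI1}; we reprove all that we use.
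To deduce Theorem \ref{thm0:ring} we take the classical route through the maximal torus; compare \cite{Tot} for Hodge cohomology and \cite[\S\S9.2--9.3]{BL} for syntomic cohomology.
This dispenses with the formal group law, the Whitney sum formula, and the cohomology of grassmann bundles, on which the computation in \cite{AI1} rests.

The paper is organized as follows.
Section \ref{transfers} shows that our sheaves respect $\PP^1$-homotopies, and Section \ref{euler} computes the cohomology of projective bundles.
Theorem \ref{thm0:gr} is proved in Section \ref{grass} and Theorem \ref{thm0:ring} in Section \ref{chern}.

\subsubsection*{Convention}

We fix a qcqs derived scheme $S$ and omit it from $\PP^m_S$, $\Gr_{n,S}$ and $\Vect_{n,S}$.
We put $\Pic=\Vect_1$.
A \textit{prestack} is a presheaf of spaces on $\Sch_S$, and a vector bundle of rank $r$ on a prestack $X$ is a map $X\to\Vect_r$.
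Projective bundles and grassmannians classify quotients.
A presheaf $E$ of spaces or spectra on $\Sch_S$ is extended to prestacks by $E(X)=\lim_{T\to X}E(T)$, with $T\in\Sch_S$.
This extension takes colimits to limits, and it inverts Zariski local equivalences if $E$ is a Zariski sheaf.
For spectra we put $E^q(X)=\pi_{-q}E(X)$.
Power series over a graded ring are formed degree by degree, with variables of degree zero.

\section{Transfers and \texorpdfstring{$\PP^1$}{P1}-homotopies}\label{transfers}

The $\infty$-category $\Corr(\Sch_S)$ has the same objects as $\Sch_S$.
Its morphisms from $X$ to $Y$ are the spans $X\leftarrow Z\to Y$ with $Z\to X$ finite and quasi-smooth, composed by fiber product.
It is semiadditive, and the product of schemes makes it symmetric monoidal.
A presheaf on it has pullbacks $f^*$ for all $f$ and pushforwards $f_*$ for finite quasi-smooth $f$, and these satisfy base change.

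\begin{definition}[{\cite[\S2]{AI1}}]\label{def:pbf}
A \textit{sheaf with transfers} is a presheaf $E$ of spaces or spectra on $\Corr(\Sch_S)$ which preserves finite products and restricts to a Zariski sheaf on $\Sch_S$.
It is \textit{pbf-local} if
\begin{equation}\label{eq:pbf}
	p^*\oplus\iota_*\colon E(T)\oplus E(T\times\PP^{m-1})\to E(T\times\PP^m)
\end{equation}
is an equivalence for all $T\in\Sch_S$ and $m\ge1$.
Here $p$ is the projection and $\iota$ is a linear embedding defined over $\ZZ$.
The pbf-local sheaves of spaces and of spectra form the $\infty$-categories $\Shvp(\Sch_S)$ and $\SHp(\Sch_S)$, with tensor products induced by Day convolution.
\end{definition}

The choice of $\iota$ does not matter, since $\mathrm{GL}_{m+1}(\ZZ)$ permutes the choices transitively.

Let $s,t$ be the homogeneous coordinates of $\PP^1$.
We trivialize $\cO(1)$ by $s$ at the point $0=[1:0]$ and by $t$ at the point $\infty=[0:1]$.
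Let $i_0,i_\infty\colon X\to X\times\PP^1$ be the corresponding sections.

\begin{definition}\label{def:homotopy}
A \textit{$\PP^1$-homotopy} between maps of prestacks $f,g\colon X\to Y$ is a map $h\colon X\times\PP^1\to Y$ with $hi_0\simeq f$ and $hi_\infty\simeq g$.
A Zariski sheaf $E$ of spaces or spectra \textit{respects $\PP^1$-homotopies} if, for every prestack $X$, the maps $i_0^*,i_\infty^*\colon E(X\times\PP^1)\to E(X)$ are homotopic.
\end{definition}

\begin{remark}\label{rem:param}
For such a sheaf, $\PP^1$-homotopic maps $f,g$ induce homotopic maps $f^*,g^*$.
Moreover, for any prestack $Y$, the presheaf $E(Y\times-)$ is again a Zariski sheaf respecting $\PP^1$-homotopies, because $Y\times-$ preserves colimits and Zariski local equivalences.
\end{remark}

\begin{lemma}\label{lem:homotopy}
A pbf-local sheaf $E$ with transfers respects $\PP^1$-homotopies.
\end{lemma}
\begin{proof}
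For a prestack $X$, the presheaf $E(X\times-)=\lim_{T\to X}E(T\times-)$ is a limit of pbf-local sheaves with transfers, and hence is one itself.
So we may assume that $X=S$.
Take $m=1$ in \eqref{eq:pbf} and let $\iota$ be the point $[1:1]$.
For $i=i_0$ or $i_\infty$ we have $i^*p^*\simeq\id$, and $i^*\iota_*$ factors through $E(\varnothing)=0$ by base change.
Thus $i_0^*$ and $i_\infty^*$ become homotopic after composition with the equivalence $p^*\oplus\iota_*$.
\end{proof}

\section{Euler classes and projective bundles}\label{euler}

In this section $E$ is a homotopy commutative algebra in $\SHp(\Sch_S)$.
Its multiplication gives external products $E(T)\otimes E(T')\to E(T\times T')$, natural for correspondences in both variables.
It makes $E^*(X)$ a graded commutative ring for every prestack $X$.
If $f\colon Z\to T$ is a finite quasi-smooth map in $\Sch_S$ and $b\in E^*(T)$, then restricting the identity $(f\times\id)_*(1\times b)=f_*(1)\times b$ to the diagonal of $T\times T$ gives
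\begin{equation}\label{eq:projection}
	f_*f^*b=f_*(1)\cdot b.
\end{equation}

Let $\FQSm$ be the presheaf on $\Corr(\Sch_S)$ represented by $S$, so that its $T$-points are the finite quasi-smooth maps $f\colon Z\to T$.
The element $1\in E^0(S)$ corresponds to a map $\FQSm\to\Omega^\infty E$ sending $f$ to $f_*(1)$.

\begin{definition}\label{def:euler}
Let $a$ be a section of a line bundle $\cL$ on a prestack $X$.
Sending $T\to X$ to the derived zero locus of $a|_T$ defines a map $X\to\FQSm$, and hence a class $[a]\in E^0(X)$ compatible with pullback.
The \textit{Euler class} $e(\cL)$ is the class $[0]$ of the zero section.
\end{definition}

\begin{remark}\label{rem:euler}
We have $[a]=e(\cL)$ for every $a$.
Indeed, the section $ta$ of $\cL(1)$ on $X\times\PP^1$ satisfies $i_0^*[ta]=[0]$ and $i_\infty^*[ta]=[a]$, so Lemma \ref{lem:homotopy} applies.
\end{remark}

\begin{lemma}\label{lem:pbf}
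Let $\cE$ be a vector bundle of rank $r\ge1$ on a prestack $X$, and put $\xi=e(\cO(1))\in E^0(\PP(\cE))$.
Then $E^*(\PP(\cE))$ is a free $E^*(X)$-module with basis $1,\xi,\dotsc,\xi^{r-1}$.
If $\cE$ is trivial, then $\xi^r=0$.
\end{lemma}
\begin{proof}
Suppose first that $X\in\Sch_S$ and $\cE=\cO^r$.
For $r=1$ we have $\PP(\cE)=X$, and $\xi=0$ by Remark \ref{rem:euler}.
For $r\ge2$ the same remark gives $\xi=\iota_*(1)$.
By \eqref{eq:projection}, it follows that $\iota_*(\xi^ib)=\xi^{i+1}b$ for $b\in E^*(X)$.
Both assertions now follow from \eqref{eq:pbf} by induction on $r$.
The relation $\xi^r=0$ pulls back from $S$ to any prestack.

In general, choose representatives of $1,\xi,\dotsc,\xi^{r-1}$ in $\Omega^\infty E(\PP(\cE))$.
Multiplication by them defines maps $E(T)^{\oplus r}\to E(\PP(\cE|_T))$, natural in $T\in(\Sch_S)_{/X}$.
These are equivalences when $\cE|_T$ is trivial, and hence for all $T$ by Zariski descent.
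Since $\PP(\cE)=\colim_{T\to X}\PP(\cE|_T)$, we conclude by taking the limit over $T$.
\end{proof}

\section{The grassmannian and its \v{C}ech nerve}\label{grass}

Let $\Gr_n$ be the prestack $\colim_N\Gr_n(\cO^N)$.
A point of $\Gr_n(\cO^N)$ is a bundle of rank $n$ with $N$ generating sections, and the transition maps append the zero section.

\begin{theorem}\label{thm:gr}
Let $E$ be a Zariski sheaf of spaces or spectra on $\Sch_S$ which respects $\PP^1$-homotopies.
Then $E(\Vect_n)\to E(\Gr_n)$ is an equivalence for every $n\ge0$.
\end{theorem}

For a vector bundle $\cE$ on $T\in\Sch_S$, put $\cE[z]=\cE\otimes_\ZZ\ZZ[z]$.
As $T$ is qcqs, the space of sections of $\cE[z]$ is $\colim_N\Map(\cO^N,\cE)$.
Call a section $u$ \textit{generating} if its coefficients generate $\cE$.
By Nakayama's lemma, this is equivalent to the following condition.
\begin{itemize}
\item[$(*)$] For every residue field $\kappa$ of $T$ and every nonzero linear form $\lambda\colon\cE\otimes\kappa\to\kappa$, the polynomial $\lambda(u)\in\kappa[z]$ is nonzero.
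\end{itemize}
The generating sections form a union of connected components of the space of all sections.
Let $G_\bullet$ be the \v{C}ech nerve of $\Gr_n\to\Vect_n$.
Then $G_k(T)$ is the space of tuples $(\cE;u_0,\dotsc,u_k)$, where $\cE$ has rank $n$ and each $u_i$ is a generating section of $\cE[z]$.

\begin{lemma}\label{lem:key}
Let $\delta\colon G_0\to G_k$ be the diagonal, and define $\rho\colon G_k\to G_0$ by $\rho(\cE;u_0,\dotsc,u_k)=(\cE;u_0(z^2))$.
Then there is a $\PP^1$-homotopy between the identity of $G_k$ and $\delta\rho$.
\end{lemma}
\begin{proof}
A $T$-point of $G_k\times\PP^1$ consists of a tuple $(\cE;u_0,\dotsc,u_k)$ and a line bundle $\cM$ generated by two sections $s,t$.
Send it to $(\cE\otimes\cM^{\otimes2};v_0,\dotsc,v_k)$, where
\[
	v_i=s^2\,u_i(z)+st\,z\,u_i(z^2)+t^2\,u_0(z^2).
\]
The substitutions are induced by $\ZZ$-linear endomorphisms of $\ZZ[z]$, so this construction is functorial in all the data.

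We check $(*)$ for $v_i$.
Trivialize $\cM\otimes\kappa$, so that $s,t$ become elements of $\kappa$, not both zero.
For a nonzero linear form $\lambda$, the polynomials $f=\lambda(u_i)$ and $g=\lambda(u_0)$ are nonzero, and
\[
	\lambda(v_i)=s^2f(z)+st\,zf(z^2)+t^2g(z^2).
\]
If $st=0$, exactly one of the three terms is nonzero.
If $st\ne0$, let $d=\deg f$.
The monomial $z^{2d+1}$ occurs in the middle term.
It does not occur in the first term, which has degree $d$, or in the last, which has only even exponents.
So $\lambda(v_i)\ne0$ in both cases.

We have therefore defined a map $G_k\times\PP^1\to G_k$.
It is the identity at $[1:0]$ and $\delta\rho$ at $[0:1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gr}]
The colimit of $G_\bullet$ in prestacks is the image of $\Gr_n\to\Vect_n$, by the corresponding fact for the \v{C}ech nerve of a map of spaces.
This image contains the trivial bundles, so its pullback along any $T\to\Vect_n$ is a covering sieve of $T$.
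Hence the first of the two maps
\[
	E(\Vect_n)\to\lim_{[k]\in\Delta}E(G_k)\xrightarrow{\ \delta^*\ }\lim_{[k]\in\Delta}E(G_0)\simeq E(\Gr_n)
\]
is an equivalence.
The second is induced by the canonical map from the constant simplicial object $G_0$ to $G_\bullet$, which is the diagonal $\delta$ in each degree.
The composite is the map in the statement.

It remains to see that $\delta^*\colon E(G_k)\to E(G_0)$ is an equivalence for each $k$.
It has a right inverse induced by any projection $G_k\to G_0$, and the left inverse $\rho^*$ by Lemma \ref{lem:key}.
\end{proof}

\begin{remark}
The homotopy of Lemma \ref{lem:key} does not lie over $\Vect_n$, and it does not commute with all the face maps.
Neither property is needed: the diagonals already form a simplicial map, and the homotopy serves only to check that each $\delta^*$ is invertible.
\end{remark}

\begin{corollary}\label{cor:mot}
The map $L_\mot\gamma^*\Gr_n\to L_\mot\gamma^*\Vect_n$ is an equivalence for every $n\ge0$.
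\end{corollary}
\begin{proof}
For $E\in\Shvp(\Sch_S)$ we have $\Map(L_\mot\gamma^*X,E)\simeq E(X)$ by adjunction.
Apply Lemma \ref{lem:homotopy}, Theorem \ref{thm:gr} and the Yoneda lemma.
\end{proof}

\section{Chern classes and symmetric polynomials}\label{chern}

Let $E$ again be a homotopy commutative algebra in $\SHp(\Sch_S)$, and put $R=E^*(S)$.
We define Chern classes by Grothendieck's relation, with the same normalization as \cite[\S5]{AI1}.

\begin{definition}\label{def:chern}
Let $\cE$ be a vector bundle of rank $r\ge1$ on a prestack $X$.
By Lemma \ref{lem:pbf}, there are unique classes $c_0=1,c_1,\dotsc,c_r\in E^0(X)$ such that $\sum_{i=0}^r(-1)^ic_{r-i}\,\xi^i=0$ in $E^0(\PP(\cE))$.
They are the \textit{Chern classes} of $\cE$.
\end{definition}

Let $x_i\in E^0(\Pic^n)$ be the Euler class of the $i$-th universal line bundle on the $n$-fold product $\Pic^n$.
We call $x^\alpha=x_1^{\alpha_1}\dotsm x_n^{\alpha_n}$ a \textit{standard monomial} if $0\le\alpha_r<r$ for all $r$.

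\begin{lemma}\label{lem:torus}
There is an isomorphism $E^*(\Pic^n)\simeq R[[x_1,\dotsc,x_n]]$ of $R$-algebras, under which the symmetric group $\Sigma_n$ acts by permuting the variables.
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm:gr} in rank one to each factor in turn, using Lemma \ref{lem:homotopy} and Remark \ref{rem:param}.
This shows that the $\Sigma_n$-equivariant restriction map
\[
	E(\Pic^n)\to E((\Gr_1)^n)\simeq\lim_mE((\PP^m)^n)
\]
is an equivalence.
By Lemma \ref{lem:pbf}, $E^*((\PP^m)^n)=R[x_1,\dotsc,x_n]/(x_1^{m+1},\dotsc,x_n^{m+1})$.
The transition maps are surjective, so the Milnor sequence gives the result.
\end{proof}

The next proof uses a form of the splitting trick of \cite[\S5]{AI1}.

\begin{lemma}\label{lem:free}
The direct sum map $\Pic^n\to\Vect_n$ makes $E^*(\Pic^n)$ a free $E^*(\Vect_n)$-module on the standard monomials.
\end{lemma}
\begin{proof}
For $r\ge1$, let $P_r\to\Vect_r$ be the projective bundle of the universal bundle.
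It classifies fiber sequences $\cK\to\cE\to\cL$ of vector bundles of ranks $r-1$, $r$ and $1$.
Equivalently, it classifies triples $(\cK,\cL,\partial\colon\cL\to\cK[1])$, with $\cE$ the fiber of $\partial$.
Consider the maps
\[
	j\colon\Vect_{r-1}\times\Pic\rightleftarrows P_r\colon q,\qquad
	j(\cK,\cL)=(\cK,\cL,0),\quad q(\cK,\cL,\partial)=(\cK,\cL).
\]
We have $qj\simeq\id$, and the triple $(\cK(1),\cL,t\partial)$ on $P_r\times\PP^1$ is a $\PP^1$-homotopy between $jq$ and the identity.
So $j\times\id_Y$ induces an isomorphism on $E^*$ for every prestack $Y$.
Note that $j^*\cO(1)=\cL$.

Now factor $\Pic^n\to\Vect_n$ into the maps
\[
	\Vect_{r-1}\times\Pic\times\Pic^{n-r}\xrightarrow{j\times\id}P_r\times\Pic^{n-r}\to\Vect_r\times\Pic^{n-r},\qquad r=1,\dotsc,n.
\]
By Lemma \ref{lem:pbf}, the cohomology of the left term is free over that of the right term on $1,x_r,\dotsc,x_r^{r-1}$.
The products of these bases are the standard monomials.
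\end{proof}

\begin{theorem}\label{thm:ring}
Pullback along $\Pic^n\to\Vect_n$ identifies $E^*(\Vect_n)$ with $R[[x_1,\dotsc,x_n]]^{\Sigma_n}$, and it sends the Chern class $c_i$ of the universal bundle to the $i$-th elementary symmetric polynomial $\sigma_i$.
Consequently, there is a canonical isomorphism of $R$-algebras
\[
	E^*(\Vect_n)\simeq R[[c_1,\dotsc,c_n]].
\]
\end{theorem}
\begin{proof}
Since $\Vect_0=S$, we may assume that $n\ge1$.
Put $A=E^*(\Vect_n)$, $B=E^*(\Pic^n)=R[[x_1,\dotsc,x_n]]$ and $C=B^{\Sigma_n}$.

The fundamental theorem on symmetric polynomials \cite[IV, \S6, no.~1, Theorem 1]{Bou} states that $\ZZ[x]^{\Sigma_n}$ is the polynomial ring on $\sigma_1,\dotsc,\sigma_n$, and that $\ZZ[x]=\ZZ[x_1,\dotsc,x_n]$ is free over it on the standard monomials.
In cohomological degree $q$ we have $B^q=\prod_dR^q\otimes\ZZ[x]_d$, where $\ZZ[x]_d$ is the group of forms of degree $d$.
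As $\Sigma_n$ permutes the monomials, we also have $C^q=\prod_dR^q\otimes\ZZ[x]_d^{\Sigma_n}$.
Applying the theorem for each $d$, we find that $C$ is the power series ring $R[[\sigma_1,\dotsc,\sigma_n]]$ and that $B$ is free over $C$ on the standard monomials.

By Lemma \ref{lem:free}, $B$ is free over $A$ on the same monomials, one of which is $1$.
In particular, $A\to B$ is injective.
Its image lies in $C$, because a direct sum does not depend on the order of its summands.
Given $b\in C$, write $b=\sum_\alpha a_\alpha x^\alpha$ with $a_\alpha\in A$ and $x^\alpha$ standard.
This and $b=b\cdot1$ are two expansions of $b$ in a basis over $C$, so $b=a_0\in A$.
Thus $A=C$.

Finally, $\Pic^n\to\Vect_n$ lifts to $P_n$ in such a way that $\xi$ pulls back to $x_n$.
So in $B$ we have
\[
	\sum_{i=0}^n(-1)^ic_{n-i}\,x_n^i=0=\prod_{l=1}^n(x_l-x_n)=\sum_{i=0}^n(-1)^i\sigma_{n-i}\,x_n^i.
\]
The terms with $i=n$ agree, and $1,x_n,\dotsc,x_n^{n-1}$ are standard monomials.
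Comparing coefficients gives $c_i=\sigma_i$.
\end{proof}

\end{document}
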